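\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{innerintro}{Theorem}
\newenvironment{introtheorem}[1]
  {\renewcommand\theinnerintro{#1}\innerintro}{\endinnerintro}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\env}{\mathrm{env}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Span}{span}

\title{Full crossed products and three unitaries}
\author{Claude}
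\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group whose reduced $C^*$-algebra has a tracial state. Harris and Kim showed that the universal and enveloping full crossed products of a certain five-dimensional operator algebra by the trivial action of $G$ agree exactly when $G$ is amenable. Their proof rests on Kavruk's theorem on nuclearity detectors. We give a direct proof that uses no theory of nuclearity. For non-amenable $G$, we write down a matrix and a covariant representation that separate the two norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group action on a $C^*$-algebra has one full crossed product. For an action $\alpha$ of a locally compact group $G$ on a non-selfadjoint operator algebra $\cA$, there are several candidates. E.~Katsoulis and C.~Ramsey \cite{KR} attach one to each $C^*$-cover $\cD$ to which the action extends, namely the closure $\cA\rtimes_{\cD,\alpha}G$ of $C_c(G,\cA)$ in $\cD\rtimes_\alpha G$. The extreme choices are the $C^*$-envelope $C^*_{\env}(\cA)$ and the universal cover $C^*_u(\cA)$. For the latter one writes simply $\cA\rtimes_\alpha G$. The first two problems in their monograph are the following.

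\begin{problem}[Katsoulis--Ramsey]\label{p1}
Is $C^*_{\env}(\cA\rtimes_\alpha G)=C^*_{\env}(\cA)\rtimes_\alpha G$?
\end{problem}

\begin{problem}[Katsoulis--Ramsey]\label{p2}
Is $\cA\rtimes_{C^*_{\env}(\cA),\alpha}G=\cA\rtimes_{C^*_u(\cA),\alpha}G$?
\end{problem}

Here and below, equality means that the identity map of $C_c(G,\cA)$ extends to a completely isometric isomorphism. These questions were motivated by the Hao--Ng isomorphism problem for full crossed products, to which counterexamples have recently been given by Dor-On and Thompson \cite{DT} and by Mukohara and Suzuki \cite{MS}.

S.~Harris and S.-J.~Kim answered both questions negatively with a five-dimensional algebra $\cU(\cW_{3,2})\subseteq M_{12}$, recalled in \S\ref{ss:algebra}. The purpose of this paper is to give an elementary proof of their main result \cite[Theorem 5.6]{HK}.

\begin{introtheorem}{\ref{main}}
Let a locally compact group $G$ act trivially on $\cA=\cU(\cW_{3,2})$, and assume that $C^*_\lambda(G)$ has a tracial state. Then
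$\cA\rtimes_{C^*_{\env}(\cA),\id}G=\cA\rtimes_{C^*_u(\cA),\id}G$
if and only if $G$ is amenable.
\end{introtheorem}

We also recover their answer to Problem \ref{p1}, which is stated for discrete groups in \cite[Theorem 5.7]{HK}.

\begin{introtheorem}{\ref{second}}
Under the same hypotheses, $C^*_{\env}(\cA\rtimes_{\id}G)=C^*_{\env}(\cA)\rtimes_{\id}G$ if and only if $G$ is amenable.
\end{introtheorem}

The only earlier proof of Theorem \ref{main} that we know is the original one. It starts from Kavruk's theorem that the operator system $\cW_{3,2}$ detects nuclearity of unital $C^*$-algebras \cite{Kav}. This is transferred to operator algebra tensor products, and then to non-unital $C^*$-algebras by a five lemma, to show that $C^*(G)$ is nuclear. Amenability follows from two more theorems: nuclearity passes to quotients \cite{CE}, and $G$ is amenable if $C^*_\lambda(G)$ is nuclear and has a tracial state \cite{Ng,FSW}.

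We use none of these steps. When $G$ is not amenable, the identity, a cyclic shift and a suitable diagonal matrix of left translations are three unitaries whose sum has norm $c<3$. Divided by $c$, they define a representation of $\cA$. Pairing them with the corresponding right translations produces three unitaries with a common fixed vector, so the two crossed product norms differ by a factor of at least $3/c$. Beyond the basic constructions, this implication needs only Paulsen's $2\times2$ matrix lemma. We do not reprove the intermediate result of \cite{HK} that $\cA$ detects nuclearity of arbitrary $C^*$-algebras.

The closest antecedent of the argument is Haagerup's example of a map from $\ell^\infty_3$ into a free group factor whose completely bounded and decomposable norms differ \cite[Example 3.1]{Haa}. Our proof adapts that example to all the groups in Theorem \ref{main}. Okayasu \cite{Oka} has recently shown that maps on $\ell^\infty_3$ detect injectivity of every von Neumann algebra, a result we do not need. Playing left against right translations goes back to Takesaki \cite{Tak} and Lance \cite{Lan}. The passage from linear maps on $X$ to representations of $\cU(X)$ is used in the same way by Blecher and Duncan \cite[Lemma 6.3]{BD} and in \cite{HK}. Storing many unitaries in a few matrices is also a familiar device; see \cite{Har} for a recent instance.

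Section \ref{s:prelim} collects definitions and standard facts. Section \ref{s:main} contains the proofs of both theorems. Section \ref{s:hyper}, on which those proofs do not depend, gives a short proof of the hyperrigidity of $\cA$.

\section{Preliminaries}\label{s:prelim}

\subsection{$C^*$-covers and crossed products}\label{ss:crossed}

A \emph{$C^*$-cover} of an operator algebra $\cB$ is a $C^*$-algebra generated by a completely isometric homomorphic copy of $\cB$. Every cover maps onto the cover $C^*_{\env}(\cB)$ by a $*$-homomorphism fixing $\cB$. Every completely contractive representation of $\cB$ extends to a $*$-representation of the cover $C^*_u(\cB)$. See \cite[Sections 2.4 and 4.3]{BLM}.

All our actions are trivial. For a $C^*$-algebra $\cD$, the full and reduced crossed products are then $\cD\otimes_{\max}C^*(G)$ and $\cD\otimes_{\min}C^*_\lambda(G)$, and they coincide when $G$ is amenable \cite[Lemma 2.73, Corollary 7.17 and Theorem 7.13]{Wil}.

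For unital $\cB$, let $\|\cdot\|_{\env}$ and $\|\cdot\|_u$ be the norms on $M_n(C_c(G,\cB))$ inherited from $C^*_{\env}(\cB)\rtimes_{\id}G$ and $C^*_u(\cB)\rtimes_{\id}G$. Suppose that a unital completely contractive representation $\Theta$ of $\cB$ commutes with a unitary representation $\sigma$ of $G$. Then so does its extension to $C^*_u(\cB)$. Hence the \emph{integrated form}
\[
\Theta\rtimes\sigma:\ b\otimes f\longmapsto\Theta(b)\sigma(f)\qquad(b\in\cB,\ f\in C_c(G))
\]
is completely contractive for $\|\cdot\|_u$.

\subsection{The algebra $\cU(\cW_{3,2})$}\label{ss:algebra}

The operator system $\cW_{3,2}\subseteq M_6$ consists of the matrices $\bigoplus_{i=1}^3\left[\begin{smallmatrix}a&b_i\\ b_i&a\end{smallmatrix}\right]$ with $a,b_i\in\C$. Diagonalizing the blocks, we identify it with
\[
\cW=\Span\{1,v_1,v_2,v_3\}\subseteq\C^6,\qquad v_i=p_{2i-1}-p_{2i},
\]
where $p_1,\dots,p_6$ are the minimal projections of $\C^6$. The coefficient of $v_i$ in $w\in\cW$ is $\beta_i(w)=\frac12(w_{2i-1}-w_{2i})$. This formula shows that $\beta_i$ is completely contractive.

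For $w\in\C^6$ put $N(w)=\left[\begin{smallmatrix}0&w\\0&0\end{smallmatrix}\right]$, and let $N_0=N(1)$ and $N_i=N(v_i)$. From now on,
\[
\cA=\cU(\cW_{3,2})=\{z1+N(w):z\in\C,\ w\in\cW\}\subseteq\cC:=M_2(\C^6).
\]
If $\theta:\cW\to B(\cK)$ is a complete contraction, then Paulsen's lemma \cite[Lemma 8.1]{Pau} shows that the unital map
\begin{equation}\label{eq:paulsen}
\Theta:\cA\to B(\cK\oplus\cK),\qquad
\begin{bmatrix}z&w\\0&z\end{bmatrix}\longmapsto\begin{bmatrix}z&\theta(w)\\0&z\end{bmatrix}
\end{equation}
is completely contractive. It is multiplicative because strictly upper triangular $2\times2$ matrices have product zero.

Since $N_0$ generates $M_2$ and $\cW$ generates $\C^6$, the algebra $\cC$ is a $C^*$-cover of $\cA$. Thus $C^*_{\env}(\cA)\rtimes_{\id}G$ is a quotient of $\cC\rtimes_{\id}G=\bigoplus_{k=1}^6M_2(C^*(G))$. As the $v_i$ have norm one and disjoint supports,
\begin{equation}\label{eq:env}
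\Big\|\sum_{i=1}^3N_i\otimes F_i\Big\|_{\env}\le\max_i\|F_i\|_{M_n(C^*(G))}
\qquad(F_i\in M_n(C_c(G))).
\end{equation}

\subsection{The left and right representations of a trace}\label{ss:trace}

Let $(\pi,\cH,\xi)$ be the GNS triple of a tracial state on $C^*_\lambda(G)$. Being non-degenerate, $\pi$ extends to a unital $*$-homomorphism from the multiplier algebra of $C^*_\lambda(G)$ into $M=\pi(C^*_\lambda(G))''$. This multiplier algebra is a $C^*$-subalgebra of $B(L^2(G))$ containing $\lambda(G)$, and $\pi(g):=\pi(\lambda(g))$ is a unitary representation of $G$.

The vector $\xi$ is cyclic and tracial for $M$, so $J:x\xi\mapsto x^*\xi$ extends to an anti-unitary involution with $JMJ\subseteq M'$. Therefore $\rho(g)=J\pi(g)J$ is a unitary representation of $G$ satisfying
\begin{equation}\label{eq:trace}
\pi(g)\rho(h)=\rho(h)\pi(g),\qquad \pi(g)\rho(g)\xi=\xi\qquad(g,h\in G).
\end{equation}
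For the canonical trace of a discrete group, $\pi$ and $\rho$ are the left and right regular representations and $\xi=\delta_e$.

\subsection{Notational conventions}

Unitary representations are strongly continuous, $\lambda$ is the left regular representation, and $\sigma(f)=\int f(t)\sigma(t)\,dt$ with respect to left Haar measure. The group $G$ is \emph{amenable} if $L^\infty(G)$ has a state invariant under left translations. We write $e_j$ for the standard basis of $\C^n$ and $E_{jk}$ for the matrix units. The cyclic shift $S\in M_n$ is given by $Se_j=e_{j+1}$, with indices modulo $n$.

\section{The Problems of Katsoulis and Ramsey}\label{s:main}

Given $g_1,\dots,g_n\in G$ and a unitary representation $\sigma$ of $G$ on $\cH_\sigma$, we define three unitaries on $\C^n\otimes\cH_\sigma$ by
\[
U_1^\sigma=I_n\otimes1,\qquad U_2^\sigma=S\otimes1,\qquad U_3^\sigma=\sum_{j=1}^nE_{jj}\otimes\sigma(g_j).
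\]
Non-amenability enters only through the next lemma.

\begin{lemma}\label{gap}
If $G$ is not amenable, then there are $g_1,\dots,g_n\in G$ and $c\in[1,3)$ such that
\begin{equation}\label{eq:gap}
\Big\|\sum_{i=1}^3b_i\otimes U_i^\lambda\Big\|\le c
\end{equation}
for all $m\ge1$ and all contractions $b_1,b_2,b_3\in M_m$.
\end{lemma}

\begin{proof}
Take any $g_1,\dots,g_n$, write $U_i=U_i^\lambda$, and put $c=\|U_1+U_2+U_3\|$. Each $U_i$ is composition with a measure-preserving bijection of $\Omega=\{1,\dots,n\}\times G$. So if $\eta\in L^2(\Omega;\C^m)$ has pointwise norm $|\eta|\in L^2(\Omega)$, the triangle inequality gives
\[
\Big|\sum_i(b_i\otimes U_i)\eta\Big|\le\sum_iU_i|\eta|\quad\text{almost everywhere.}
\]
Taking $L^2$-norms proves \eqref{eq:gap}. The choice $b_1=1$, $b_2=b_3=0$ shows that $c\ge1$. It remains to find a tuple with $c<3$.

Suppose that $c=3$, and choose unit vectors $\eta^k=(\eta^k_1,\dots,\eta^k_n)\in L^2(G)^n$ with $\|\sum_iU_i\eta^k\|\to3$. Expanding the square shows that every $\langle U_i\eta^k,U_l\eta^k\rangle$ tends to $1$. Hence
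\[
U_2\eta^k-\eta^k\to0\qquad\text{and}\qquad U_3\eta^k-\eta^k\to0.
\]
The first limit gives $\eta_j^k-\eta_1^k\to0$ for every $j$, and so $\|\eta_1^k\|\to n^{-1/2}$. The second then gives $\lambda(g_j)\eta_1^k-\eta_1^k\to0$ for every $j$. Thus any weak$^*$ cluster point of the states $h\mapsto\langle h\eta^k_1,\eta^k_1\rangle/\|\eta^k_1\|^2$ on $L^\infty(G)$ is invariant under left translation by $g_1,\dots,g_n$. If this happened for every tuple, weak$^*$ compactness of the state space would give a state invariant under all of $G$, contrary to the hypothesis.
\end{proof}

We can now prove the theorem of Harris and Kim.

\begin{theorem}\label{main}
Let a locally compact group $G$ act trivially on $\cA=\cU(\cW_{3,2})$, and assume that $C^*_\lambda(G)$ has a tracial state. Then
$\cA\rtimes_{C^*_{\env}(\cA),\id}G=\cA\rtimes_{C^*_u(\cA),\id}G$
if and only if $G$ is amenable.
\end{theorem}

\begin{proof}
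If $G$ is amenable, then $\cD\rtimes_{\id}G=\cD\otimes_{\min}C^*_\lambda(G)$ for every cover $\cD$ of $\cA$. By injectivity of the minimal tensor product, both algebras in the statement equal $\cA\otimes_{\min}C^*_\lambda(G)$.

Suppose that $G$ is not amenable. Take $g_1,\dots,g_n$ and $c$ from Lemma \ref{gap}, and $\pi,\rho,\xi$ from \S\ref{ss:trace}. We construct $F\in M_n(C_c(G,\cA))$ with $\|F\|_{\env}\le1<\|F\|_u$.

\emph{The matrix.} Since $c<3$ and $\rho$ is strongly continuous, any $f\in C_c(G)$ with $f\ge0$, $\int f=1$ and support close enough to the identity satisfies
\[
\varepsilon:=\|\rho(f)\xi-\xi\|<1-c/3.
\]
Fix such an $f$ and let $f_j(t)=f(g_j^{-1}t)$, so that $\rho(f_j)=\rho(g_j)\rho(f)$. Put
\[
F_1=I_n\otimes f,\qquad F_2=S\otimes f,\qquad F_3=\sum_{j=1}^nE_{jj}\otimes f_j,\qquad F=\sum_{i=1}^3N_i\otimes F_i.
\]
As $\|f\|_1=\|f_j\|_1=1$, each $F_i$ is a contraction in $M_n(C^*(G))$. By \eqref{eq:env}, $\|F\|_{\env}\le1$.

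\emph{The representation.} Define
\[
\theta:\cW\to B(\C^n\otimes\cH),\qquad\theta(w)=\frac1c\sum_{i=1}^3\beta_i(w)U_i^\pi.
\]
Applying the $*$-homomorphism $\pi$ entrywise shows that \eqref{eq:gap} holds with $U_i^\pi$ in place of $U_i^\lambda$. Since the $\beta_i$ are completely contractive, so is $\theta$. Let $\Theta$ be the representation of $\cA$ given by \eqref{eq:paulsen}. By \eqref{eq:trace}, it commutes with $\sigma=(I_n\otimes\rho)\oplus(I_n\otimes\rho)$. Hence $\Theta\rtimes\sigma$ is completely contractive for $\|\cdot\|_u$.

\emph{The fixed vector.} We have $\theta(v_i)=c^{-1}U_i^\pi$. So the upper right corner of $(\id_{M_n}\otimes(\Theta\rtimes\sigma))(F)$ is the operator $c^{-1}T\,(I_n\otimes I_n\otimes\rho(f))$ on $\C^n\otimes\C^n\otimes\cH$, where
\[
T=I_n\otimes I_n\otimes1\;+\;S\otimes S\otimes1\;+\;\sum_{j,k=1}^nE_{jj}\otimes E_{kk}\otimes\pi(g_k)\rho(g_j).
\]
The three terms of $T$ are unitaries, and by \eqref{eq:trace} each fixes the unit vector
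\[
\zeta=n^{-1/2}\sum_{j=1}^ne_j\otimes e_j\otimes\xi.
\]
Thus $\|T\|=3$ and $T\zeta=3\zeta$. The vector $(I_n\otimes I_n\otimes\rho(f))\zeta$ is at distance $\varepsilon$ from $\zeta$, so
\[
\|F\|_u\ge\frac1c\,\big\|T\,(I_n\otimes I_n\otimes\rho(f))\zeta\big\|\ge\frac{3(1-\varepsilon)}{c}>1.\qedhere
\]
\end{proof}

To pass to Problem \ref{p1}, we need to identify one $C^*$-envelope.

\begin{lemma}\label{envelope}
For every $C^*$-algebra $\cD$, we have $C^*_{\env}(\cA\otimes_{\min}\cD)=\cC\otimes\cD$. In particular, $C^*_{\env}(\cA)=\cC$.
\end{lemma}

\begin{proof}
The algebra $\cC\otimes\cD=\bigoplus_{k=1}^6M_2(\cD)$ is a cover of $\cA\otimes_{\min}\cD$. Let $q$ be its quotient map onto the envelope, and suppose that $\ker q\ne0$. Multiplying a nonzero element of $\ker q$ on both sides by matrix units of $\cC$, we find an index $k$ and an element $d\in\cD$ of norm one with $N(p_k)\otimes d\in\ker q$. One of the six elements $w=1\pm v_i$ of $\cW$ has $w_k=2$, and it satisfies $\|w\|=2$ and $\|w-2p_k\|=1$. Since $q$ is isometric on $\cA\otimes_{\min}\cD$, we reach the contradiction
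\[
2=\|q(N(w)\otimes d)\|=\|q(N(w-2p_k)\otimes d)\|\le1.\qedhere
\]
\end{proof}

\begin{theorem}\label{second}
Let $G$ and $\cA$ be as in Theorem \ref{main}; for instance, $G$ may be any discrete group. Then $C^*_{\env}(\cA\rtimes_{\id}G)=C^*_{\env}(\cA)\rtimes_{\id}G$ if and only if $G$ is amenable.
\end{theorem}

\begin{proof}
An operator algebra embeds completely isometrically in its envelope. So the stated identity forces $\|\cdot\|_u=\|\cdot\|_{\env}$, and $G$ is amenable by Theorem \ref{main}. Conversely, let $G$ be amenable. We saw in that proof that $\cA\rtimes_{\id}G=\cA\otimes_{\min}C^*_\lambda(G)$. By Lemma \ref{envelope}, its envelope is $\cC\otimes C^*_\lambda(G)=C^*_{\env}(\cA)\rtimes_{\id}G$.
\end{proof}

\begin{remark}
For the free group on generators $s,t$, no matrices are needed. The unitaries $1,\lambda(s),\lambda(t)$ have a sum of norm $2\sqrt2$ \cite{AO}. Using them in the argument above shows that
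\[
F=N_1\otimes\delta_e+N_2\otimes\delta_s+N_3\otimes\delta_t
\]
satisfies $\|F\|_{\env}=1$ and $\|F\|_u\ge3/(2\sqrt2)$. This case is Haagerup's example in the language of crossed products.
\end{remark}

\section{Hyperrigidity of $\cU(\cW_{3,2})$}\label{s:hyper}

Harris and Kim also prove that their counterexample is hyperrigid \cite[Section 6]{HK}, by examining the irreducible representations of $\cC$. A standard multiplicative domain argument gives this directly.

\begin{proposition}
Let $\sigma:\cC\to B(\cK)$ be a unital $*$-representation, and let $\varphi:\cC\to B(\cK)$ be a unital completely positive map that agrees with $\sigma$ on $\cA$. Then $\varphi=\sigma$. That is, $\cA$ is hyperrigid in $\cC$.
\end{proposition}

\begin{proof}
Let $x$ range over the eight elements $N_i,N_i^*$ with $0\le i\le3$, and note that $\varphi(x)=\sigma(x)$. Since $v_1^2+v_2^2+v_3^2=1$, we have $\sum_xx^*x=2\cdot1$. Therefore
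\[
\sum_x\big(\varphi(x^*x)-\varphi(x)^*\varphi(x)\big)=\varphi(2\cdot1)-\sigma(2\cdot1)=0.
\]
Each summand is positive by the Schwarz inequality, and hence zero. So every $N_i$ belongs to the multiplicative domain of $\varphi$ \cite[Theorem 3.18]{Pau}. These elements generate $\cC$, and thus $\varphi=\sigma$.
\end{proof}

\end{document}
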